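\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\title[Optimal Barrycades and Corrals]{Optimal Barrycades and Corrals of Every Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A barrycade of order $n$ is a family of permutations of $[n]$, no two of
which share a proper partial sum. It has at most $\lfloor n/2\rfloor+1$
members. Following a question of Cipra, Guy conjectured that this bound is
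attained for every even $n$, and Alon, D\k{e}bski, Grytczuk and
Przyby\l{}o stated the conjecture for all $n$. Equality was known for only
finitely many $n$.

Our main tool is a completion lemma that inserts almost all entries of the
permutations in complementary pairs. For a fixed relative position of the
partial sums, such insertions form a bipartite edge-colouring problem. We
distribute the pairs among about $(\log n)^2$ random positions so that every
resulting graph is exactly regular.

We prove the conjecture for all sufficiently large $n$, and show that the
number of extremal families is $\exp(\Theta(n^2\log n))$. We also prove the
cyclic version, the corral conjecture, for all large orders: the group
$\Z/h(2h-1)\Z$ can be partitioned into $h$ sets, each having the cyclic gaps
$1,\ldots,2h-1$ in some order.
\end{abstract}
\maketitle

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. The \emph{proper partial sums} of a sequence
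$(a_1,\ldots,a_m)$ are the numbers $a_1+\cdots+a_j$ with $1\le j<m$. A
\emph{barrycade} of \emph{order} $n$ and \emph{height} $h$ is a set of $h$
permutations of $[n]$ whose sets of proper partial sums are pairwise
disjoint. It can be pictured as a wall with $h$ rows, each built from bricks
of lengths $1,\ldots,n$, in which no two interior joints are vertically
aligned. Let $H(n)$ be the largest height of a barrycade of order $n$.

A \emph{corral} is the cyclic counterpart. It consists of $h$ permutations
of $[n]$, each with an integer shift, such that the $hn$ shifted partial
sums, now including the full sums, are distinct modulo $n(n+1)/2$. Let
$C(n)$ be the largest height of a corral of order $n$. Counting the
available positions gives, for $n\ge2$,
\begin{equation}\label{eq:upper}
H(n)\le\lfloor n/2\rfloor+1,\qquad C(n)\le\lfloor(n+1)/2\rfloor.
\end{equation}

The barrycade problem is due to Cipra. It was circulated by Wagon in
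2011~\cite{Wagon} and studied by Guy~\cite{Guy}. It is also one of the two
puzzles that led Alon, D\k{e}bski, Grytczuk and Przyby\l{}o~\cite{ADGP} to
the packing of arithmetic progressions with prescribed differences. Their
asymptotic conjectures on progressions were settled by Mao, Wang, Wei and
Yang~\cite{MWWY} and by Hou, Liu and Zhao~\cite{HLZ}. The motivating problem
asks for an exact value, and it remained open.

\begin{conjecture}[Guy~\cite{Guy} for even $n$; Alon et al.~\cite{ADGP}]
\label{conj:barry}
For every $n\ge2$, $H(n)=\lfloor n/2\rfloor+1$.
\end{conjecture}

For even $n$ there is no room to spare: the proper partial sums must cover
each of $1,\ldots,n(n+1)/2-1$ exactly once. D\k{e}bski, Grytczuk, Naroski,
Pawlik, Przyby\l{}o and \'Sleszy\'nska-Nowak~\cite{DGNPPS} constructed
barrycades of linear height. Bini\k{e}da, D\k{e}bski, Gutowski and
Milewski~\cite{BDGM} improved this to $H(n)\ge\lfloor(n-3)/2\rfloor$ and
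verified the conjecture by computer for even $n\le98$. They point out that
it was not known to hold for infinitely many $n$.

We prove Conjecture~\ref{conj:barry} with at most finitely many exceptions.

\begin{theorem}\label{thm:barry}
For all sufficiently large $n$,
\[
H(n)=\lfloor n/2\rfloor+1.
\]
In particular, for all sufficiently large even $n$, the set
$[n(n+1)/2-1]$ can be partitioned into the sets of proper partial sums of
$n/2+1$ permutations of $[n]$.
\end{theorem}

\begin{corollary}\label{cor:count}
The number $N(n)$ of barrycades of order $n$ and height
$\lfloor n/2\rfloor+1$ satisfies
\[
\left(\frac14-o(1)\right)n^2\log n\le\log N(n)
\le\left(\frac12+o(1)\right)n^2\log n.
\]
\end{corollary}

The corresponding statement for corrals is the following.

\begin{conjecture}[{see~\cite[Conjecture~1]{BDGM}}]\label{conj:corral}
For every $n\ge1$, $C(n)=\lfloor(n+1)/2\rfloor$.
\end{conjecture}

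Bini\k{e}da et al.~\cite{BDGM} proved this for even $n$ and verified it for
odd $n\le99$. For odd $n=2h-1$, every residue must be used. Nakamigawa
constructed such corrals for $h=a2^j$ with $a\in\{2,5,6,7\}$ and $j\ge0$;
see the account in~\cite[Section~1]{BDGM}. Our second theorem covers all
large heights.

\begin{theorem}\label{thm:corral}
For all sufficiently large $h$ there is a corral of height $h$ and order
$2h-1$. Consequently, $C(n)=\lfloor(n+1)/2\rfloor$ for all sufficiently
large $n$.
\end{theorem}

The thresholds in both theorems are effective. We have not computed them,
and our estimates do not reach the range covered by computer search.

The proof of Theorem~\ref{thm:barry} starts from an explicit wall with $h$
rows, four bricks in each row, and one joint at every interior position.
The bricks still missing from a row form pairs $\{h-\delta,h+\delta\}$.
Suppose the rows currently end at the points of a set $G$. A permutation of
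$G$ then inserts one pair into every row and leaves no position unused. By
K\H{o}nig's theorem, any regular directed graph on $G$ does the same for
many pairs at once. A given row can receive only certain pairs at a given
$G$, so we visit about $(\log h)^2$ random sets $G$. An explicit weight
function distributes the pairs among them almost regularly. The two possible
orders of each pair then give enough freedom to make all degrees exact.

Several ideas come from~\cite{DGNPPS,BDGM}: concatenating wall fragments
whose rows start at consecutive positions, grouping bricks into pairs of
constant sum, and placing such a pair at the two ends of a row. Those papers
rotate one fixed fragment. The new steps here are the nested insertion in
Lemma~\ref{lem:loops} and the exact completion in
Lemma~\ref{lem:completion}.

The completion lemma is proved in Section~\ref{sec:prelim}. It is applied to
barrycades in Section~\ref{sec:linear} and to corrals in
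Section~\ref{sec:cyclic}.

\section{Notation and preliminaries}\label{sec:prelim}

Intervals consist of integers, so that $[0,h)=\{0,\ldots,h-1\}$ and
$(u,v)=\{x\in\Z:u<x<v\}$. Logarithms are natural. Asymptotic notation refers
to $h\to\infty$. It may depend on the fixed integer $c$ introduced below,
and is uniform in all other variables.

\begin{lemma}[{McDiarmid~\cite{McD}; see~\cite{Schrijver,vLW} for
\textup{(ii)--(iv)}}]\label{lem:standard}
The following statements hold.

\textup{(i)} Let $Z$ be a function of independent random variables, and
suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then
$\Pr(|Z-\E Z|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$ for $t>0$.

\textup{(ii) (Hall)} Suppose that each of finitely many items has a nonempty
set of options in a finite set $V$, and let $d\ge1$ be an integer. If, for
every $S\subseteq V$, at most $d|S|$ items have all their options in $S$,
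then one option can be chosen for each item so that no element of $V$ is
chosen more than $d$ times.

\textup{(iii)} A nonnegative real matrix with integer row and column sums is
a convex combination of nonnegative integer matrices with the same row and
column sums.

\textup{(iv) (K\H{o}nig; Egorychev, Falikman)} A simple $d$-regular bipartite
graph with $h$ vertices in each part, $d\ge1$, has at least $(d/e)^h$ perfect
matchings. It therefore has at least $(d!/e^d)^h$ ordered decompositions
into perfect matchings.
\end{lemma}

\begin{lemma}\label{lem:dense}
Suppose that a bipartite graph has two parts of size $m\ge4a+2$, and that
each vertex has at most $a$ non-neighbours in the other part. Then it has a
perfect matching, and a uniformly random perfect matching contains any given
edge with probability at most $2/m$.
\end{lemma}

\begin{proof}
Existence follows from Hall's theorem. A perfect matching containing $uv$
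has at least $m-1-2a\ge m/2$ other edges $u'v'$ for which $uv'$ and $u'v$
are edges of the graph. Replacing $uv,u'v'$ by $uv',u'v$ gives a perfect
matching from which the original one can be recovered. This proves the
probability bound.
\end{proof}

A \emph{state} is a set $G$ of $h$ integers that are pairwise incongruent
modulo $h$. A \emph{loop of length $\ell\ge0$ at $G$} consists of an
increasing integer sequence from $x$ to $x+\ell h$ for each $x\in G$, called
\emph{row $x$}, subject to one condition: the terms of all rows, initial
terms excluded, are pairwise distinct and form the set
$G+\{h,2h,\ldots,\ell h\}$. The \emph{bricks} of a row are the differences
of its consecutive terms. For $\delta\in[h-1]$, the \emph{pair of type
$\delta$} consists of the two bricks $h-\delta$ and $h+\delta$. A translate
of a loop is a loop at the translated state.

\begin{lemma}\label{lem:loops}
Let $G$ be a state.

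\textup{(i)} Loops of lengths $\ell$ and $\ell'$ at $G$ concatenate to a loop
of length $\ell+\ell'$ at $G$, in which row $x$ has the bricks of both rows
$x$.

\textup{(ii)} Let $\pi$ be a permutation of $G$ with $0<|\pi(x)-x|<h$ for all
$x$, and let $S\subseteq G$ satisfy $\pi(S)=S$. Put
$G'=(G\setminus S)\cup(S+h)$, and write $x'=\pi(x)+h$ for $x\in S$ and
$x'=x$ otherwise. Every loop of length $\ell$ at $G'$ extends to a loop of
length $\ell+2$ at $G$, in which row $x$ has the bricks of the old row $x'$
and one pair of type $|\pi(x)-x|$.

\textup{(iii)} Suppose that a directed graph on $G$, without repeated arcs,
has all indegrees and outdegrees equal to $d$, and that $0<|y-x|<h$ for
every arc $(x,y)$. Then there are at least $(d!/e^d)^h$ loops of length $2d$
at $G$ in which row $x$ consists of one pair of type $|y-x|$ for each arc
$(x,y)$.
\end{lemma}

\begin{proof}
For \textup{(i)}, translate the second loop by $\ell h$.

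For \textup{(ii)}, define row $x$ by
\[
\begin{cases}
x,\ (\text{old row }x'),\ x+(\ell+2)h,&x\in S,\\
(\text{old row }x),\ \pi(x)+(\ell+1)h,\ x+(\ell+2)h,&x\notin S.
\end{cases}
\]
In both cases the two new bricks are $h\pm(\pi(x)-x)$. The old noninitial
terms form the sets $S+\{2h,\ldots,(\ell+1)h\}$ and
$(G\setminus S)+\{h,\ldots,\ell h\}$. Since $\pi(S)=S$, the new ones form
$S+h$, $(G\setminus S)+(\ell+1)h$ and $G+(\ell+2)h$. These five sets
partition $G+\{h,\ldots,(\ell+2)h\}$.

For \textup{(iii)}, use Lemma~\ref{lem:standard}(iv) to decompose the arcs
into an ordered list of $d$ permutations of $G$. Apply \textup{(ii)} to each
with $S=\varnothing$ and $\ell=0$, and concatenate. The resulting loop
determines the list.
\end{proof}

We next define the weights used to distribute the pairs. For $x\in[0,2h)$
put $\bar x=2h-1-x$ and
\[
R(x)=\begin{cases}
[0,x)\cup(2x,x+h),&x<h,\\
(x-h,2x-2h+1)\cup(x,2h),&x\ge h.
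\end{cases}
\]
Then $y\in R(x)$ if and only if $\bar y\in R(\bar x)$. For $x,y\in[0,2h)$
let
\[
\kappa(x,y)=\one[y\in R(x)]+\one[x\in R(y)],
\]
and let $\kappa(x,y)=0$ for all other integer pairs. Thus $\kappa$ is
symmetric and takes values in $\{0,1,2\}$. Put $A=[h/4,h/2)$ and
$\bar A=\{\bar y:y\in A\}$. The three sets
\[
[0,h),\qquad[h,2h),\qquad A\cup\bar A
\]
are called \emph{windows}. Each has diameter less than $3h/2$ and contains
at least $h/4-2$ integers of each parity.

\begin{lemma}\label{lem:kernel}
The following statements hold.

\textup{(i)} For $x\in[0,2h)$, the map $y\mapsto|y-x|$ is a bijection from
$R(x)$ to $[h-1]$. The function $\kappa(x,\cdot)$ is a sum of indicator
functions of at most five intervals, of total size $2(h-1)$.

\textup{(ii)} For $\delta\in[h-1]$, the function
$f_\delta(x)=\kappa(x,x-\delta)+\kappa(x,x+\delta)$ on $[0,2h)$ has $O(1)$
jumps and mean value $2$.

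\textup{(iii)} If distinct integers $y,y'$ of the same parity lie in a common
window and $x=(y+y')/2$, then $\kappa(x,y)\ge1$ and $\kappa(x,y')\ge1$.
\end{lemma}

\begin{proof}
For \textup{(i)}, we may assume $x<h$ by reflection. The interval $[0,x)$
gives the distances $1,\ldots,x$, and $(2x,x+h)$ gives $x+1,\ldots,h-1$.
Moreover,
\[
\{y:x\in R(y)\}=[0,x/2)\cup(x,h)\cup[h+x/2,h+x),
\]
which has $\lceil x/2\rceil+(h-1-x)+\lfloor x/2\rfloor=h-1$ elements.

For \textup{(ii)}, the value $f_\delta(x)$ is determined by $O(1)$ linear
inequalities in $x$. By \textup{(i)}, exactly $2h$ ordered pairs $(x,y)$
satisfy $y\in R(x)$ and $|y-x|=\delta$. Each is counted twice in
$\sum_xf_\delta(x)$, so this sum is $4h$.

For \textup{(iii)}, let $y<y'$. If $y'<h$, then $y\in R(x)$ and
$x\in R(y')$. The case $y\ge h$ follows by reflection. It remains to treat
$y\in A$ and $y'\in\bar A$, where by reflection we may assume $x<h$. Again
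$y\in R(x)$. Since $y'-x<h$ and $y'>3h/2-1$, we have
$y'-h<x\le h-1<2y'-2h+1$. Hence $x\in R(y')$.
\end{proof}

Fix an integer $c\ge1$. A family $(T_b)_{b\in[0,h)}$ of subsets of $[h-1]$
is \emph{$c$-admissible} if its members have a common size $D\ge h-c$ and
\begin{gather}
|\{b\in[0,h):|y-b|\notin T_b\}|\le c\quad\text{for every }y\in[0,h),
\label{eq:blocked}\\
\sum_{b\in[0,h)}\ \sum_{\delta\in T_b}\delta\equiv0\pmod2.
\label{eq:even}
\end{gather}
Our aim is a loop at $[0,h)$ in which row $b$ has one pair of each type in
$T_b$. Put $K=\lceil(\log h)^2\rceil$. The next lemma spends $2K$ types from
each row to reach $K$ suitable states.

\begin{lemma}\label{lem:states}
Let $(T_b)$ be $c$-admissible and let $h$ be sufficiently large. There are
states $G_1,\ldots,G_K\subseteq[0,2h)$, bijections $x_k\colon[0,h)\to G_k$,
and sets $T'_b\subseteq T_b$ of size $D-2K$, such that the weights
\[
w_k(b,\delta)=\frac1K
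\sum_{\substack{y\in G_k\\ |y-x_k(b)|=\delta}}\kappa(x_k(b),y)
\]
and the states have the following properties.

\textup{(i)} Any loops at $G_1,\ldots,G_K$, one at each state, combine into a
loop at $[0,h)$. Its row $b$ has the bricks of row $x_k(b)$ of the $k$th
loop for every $k$, and one pair of each type in $T_b\setminus T'_b$. For
loops of given lengths this operation is injective. Moreover,
$\sum_b\sum_{\delta\in T'_b}\delta$ is even.

\textup{(ii)} Every interval $J\subseteq[0,2h)$ contains $|J|/4+O(h^{2/3})$
elements of $G_k$ of each parity.

\textup{(iii)} For every $k$ and $y\in[0,2h)$, only $o(h)$ indices $b$ satisfy
$|y-x_k(b)|\in[h-1]\setminus T'_b$.

\textup{(iv)} $\sum_kw_k(b,\delta)=1+o(1)$ for all $b$ and
$\delta\in[h-1]$.

\textup{(v)} For all $b$ and $k\ne l$, at least $h/10$ types $\delta\in T'_b$
of each parity satisfy $w_k(b,\delta)>0$ and $w_l(b,\delta)>0$.

\textup{(vi)} For $k\ne l$, the number $x_k(b)-x_l(b)$ is even for at least
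$h/5$ indices $b$, and odd for at least $h/5$ indices $b$.

\textup{(vii)} If $y,y'$ have the same parity and lie in a window $U$, then
for every $k$ at least $h/40$ integers $z\in U$ of that parity satisfy
$z,(y+z)/2,(y'+z)/2\in G_k$.
\end{lemma}

\begin{proof}
Put $g=2c+2$ and $Q=\lfloor h^{2/3}\rfloor$. For each integer
$q\in[Q,Q+Q/(2g))$ with $q+h$ odd, let $M(q)=\{q,2q,\ldots,(2g-1)q\}$. All
its elements are less than $2gQ$. The sets $M(q)$ are pairwise disjoint,
since the ratio of two such values of $q$ is less than $1+1/(2g)$, whereas
$j'/j>1+1/(2g)$ for $1\le j<j'<2g$. Call $b$ \emph{exceptional for $q$} if
$M(q)\not\subseteq T_b$. Each $b$ is exceptional for fewer than $c$ of the
$\Theta(Q)$ values of $q$. By averaging, we can choose distinct values
$q_1,\ldots,q_K$, each having $O(h^{1/3})$ exceptional indices.

For each $k$, cut every residue class modulo $q_k$ in $[0,h)$ into runs of
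consecutive terms, each of size in $[g,2g)$. We call these runs
\emph{$k$-chunks}. Distances between distinct points of a $k$-chunk belong
to $M(q_k)$.

We construct two permutations $\sigma_k,\pi_k$ of $[0,h)$. The first is
close to a rotation by $r_k=\lfloor(k-3/4)h/K\rfloor$. Partition $[0,h)$
into intervals $I$ of sizes in $[Q,2Q)$. We require that $\sigma_k$ map each
$I$ onto $I+r_k$, reduced modulo $h$, and that
\[
s_k(b):=|\sigma_k(b)-b|\in T_b\qquad(b\in[0,h)).
\]
This condition forbids fewer than $2c$ images for each $b$ and, by
\eqref{eq:blocked}, at most $c$ preimages for each point. First choose the
images of the indices exceptional for $q_k$ greedily, in distinct
$k$-chunks. This is possible because there are only $O(h^{1/3})=o(Q)$ of
them. Then complete $\sigma_k$ on each $I$ by a uniformly random permitted
bijection, independently for different $I$. By Lemma~\ref{lem:dense} such
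bijections exist, and each nonexceptional index takes any given image with
probability $O(1/Q)$.

For $y\in[0,2h)$, let $Z_k(b,y)$ be the set of $i\in[0,h)$ for which
$|y-i|$, or $|y-h-i-jq_k|$ for some integer $|j|<2g$, lies in
$[h-1]\setminus T_b$. It has $O(1)$ elements. The number of $b$ with
$\sigma_k(b)\in Z_k(b,y)$ thus has expectation $O(h^{1/3})$. Each of the at
most $h/Q$ intervals $I$ contributes at most $2Q$ to this number. By
Lemma~\ref{lem:standard}(i), it exceeds $h^{9/10}$ with probability
$\exp(-\Omega(h^{2/15}))$. We may therefore fix $\sigma_k$ so that
\begin{equation}\label{eq:spread}
|\{b:\sigma_k(b)\in Z_k(b,y)\}|\le h^{9/10}\qquad(y\in[0,2h)).
\end{equation}

The permutation $\pi_k$ acts on each $k$-chunk as a single cycle. If the
chunk contains no image of an index exceptional for $q_k$, send each point
to the next one and the last to the first. Otherwise it contains exactly one
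such image $i=\sigma_k(b)$. Of its at least $2c+1$ other points, some $i'$
satisfies $|i'-i|\in T_b$; take any cycle through the chunk with
$\pi_k(i)=i'$. For every $b$ we then have
\[
t_k(b):=|\pi_k(\sigma_k(b))-\sigma_k(b)|\in M(q_k)\cap T_b.
\]

The type $s_k(b)$ lies within $2Q$ of $r_k$ or of $h-r_k$. The $2K$ numbers
$r_k,h-r_k$ are at distance $\Omega(h/K)$ from one another and from $0$, and
$Q=o(h/K)$. Since the sets $M(q_k)$ are disjoint, the $2K$ types
$s_k(b),t_k(b)$ are distinct for each $b$. Let $T'_b$ be obtained from $T_b$
by deleting them.

Now give each $k$-chunk a uniformly random bit, independently over all $k$
and all chunks. Let $S_k$ be the union of the $k$-chunks with bit $1$, and
put
\[
G_k=([0,h)\setminus S_k)\cup(S_k+h),\qquad
x_k(b)=\begin{cases}
\sigma_k(b),&\sigma_k(b)\notin S_k,\\
\pi_k(\sigma_k(b))+h,&\sigma_k(b)\in S_k.
\end{cases}
\]

Properties \textup{(i)} and \textup{(iii)} hold for all values of the bits.
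For \textup{(i)}, extend the loop at $G_k$ to a loop at $[0,h)$ by
Lemma~\ref{lem:loops}(ii) with $\pi_k$ and $S_k$. Translate it by $h$, and
extend it again using $\sigma_k$ and $S=[0,h)$. Then concatenate the $K$
resulting loops. Each step can be undone when the lengths are known. Every
permutation $\pi$ satisfies
$\sum_i|\pi(i)-i|\equiv\sum_i(\pi(i)-i)=0\pmod2$, so the parity assertion
follows from \eqref{eq:even}.

For \textup{(iii)}, the indices with $|y-x_k(b)|\in[h-1]\setminus T_b$ are
bounded by \eqref{eq:spread}. All the sets $T_b\setminus T'_b$ lie in one
set of $O(KQ)$ types. As $x_k$ is injective, each of these types accounts
for at most two further indices, and $KQ=o(h)$.

For the remaining properties, note that the event $y\in G_k$, where
$y\in[0,2h)$, has probability $1/2$. It is determined by the bit of the
$k$-chunk containing $y\bmod h$. Each count in \textup{(ii)} and
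\textup{(v)--(vii)} is changed by $O(1)$ by any one bit, after the
conditioning specified below. By Lemma~\ref{lem:standard}(i), it is within
$h^{2/3}$ of its expectation except with probability
$\exp(-\Omega(h^{1/3}))$. It therefore suffices to estimate the
expectations. For \textup{(ii)} the expectation is $|J|/4+O(1)$.

We shall use the following observation for \textup{(iv)} and \textup{(v)}.
If neither $\delta$ nor $h-\delta$ belongs to $M(q_k)$, then the residues of
$x_k(b)\pm\delta$ modulo $h$ lie outside the $k$-chunk of $\sigma_k(b)$.
Membership of these points in $G_k$ is then governed by bits other than the
one determining $x_k(b)$.

For \textup{(iv)}, fix $b$ and $\delta$. The observation applies to all but
at most two values of $k$, and gives
$\E w_k(b,\delta)=\E f_\delta(x_k(b))/(2K)$. Let $u_k\in[0,h)$ be the
residue of $b+r_k$. Both $\sigma_k(b)$ and $\pi_k(\sigma_k(b))$ are within
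cyclic distance $O(Q)$ of $u_k$. The points $u_k$ are equally spaced modulo
$h$, up to $O(1)$, with spacing $h/K$. Since $Q=o(h/K)$ and $f_\delta$ has
$O(1)$ jumps, for all but $O(1)$ values of $k$ we have
\[
\E f_\delta(x_k(b))=\tfrac12\bigl(f_\delta(u_k)+f_\delta(u_k+h)\bigr).
\]
By Lemma~\ref{lem:kernel}(ii), the right side averages to $2+O(1/K)$ over
$k$. Thus $\E\sum_kw_k(b,\delta)=1+O(1/K)$. The $K$ summands are independent
and lie between $0$ and $4/K$. A deviation of $(\log h)^{-1/4}$ consequently
has probability at most $2\exp(-(\log h)^{3/2}/8)$.

For \textup{(v)}, condition on the two bits determining $x_k(b)$ and
$x_l(b)$. For each $\delta$, take the points of $R(x_k(b))$ and $R(x_l(b))$
at distance $\delta$ from $x_k(b)$ and $x_l(b)$, respectively. For all but
$O(1)$ types, they belong to $G_k$ and $G_l$, respectively, with joint
probability $1/4$. In that event both weights are positive. The expected
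number of such types in $T'_b$ of a given parity is $h/8+O(K)$.

For \textup{(vi)}, condition on all bits of the $l$-chunks. Since $g\ge4$,
at least $3h/4-O(h^{1/3})$ points $i$ satisfy $\pi_k(i)=i+q_k$. If
$i=\sigma_k(b)$ is such a point, then $x_k(b)$ equals $i$ or $i+q_k+h$ with
equal probability. These numbers have opposite parity, so both expectations
are at least $(3/8-o(1))h$.

For \textup{(vii)}, the points $z,(y+z)/2,(y'+z)/2$ are at mutual distances
at most $3h/4$. If two of them have residues in the same chunk, then these
residues differ by less than $2gQ$. The two points must then lie in the same
half of $[0,2h)$, so their membership events coincide. Hence all three
points belong to $G_k$ with probability at least $1/8$, and the expectation
is at least $h/32-1$.

We have imposed $O(h^4)$ conditions on the bits. Each fails with probability
$\exp(-\Omega((\log h)^{3/2}))$, so some choice satisfies all of them.
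\end{proof}

We can now prove the completion lemma.

\begin{lemma}\label{lem:completion}
Fix $c$, and let $h$ be sufficiently large. For every $c$-admissible family
$(T_b)$ there is a loop of length $2D$ at $[0,h)$ in which row $b$ consists
of exactly one pair of each type in $T_b$. The number of such loops is at
least $\exp((1-o(1))h^2\log h)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:states}; properties \textup{(i)--(vii)} below refer to
that lemma. Choose integers $d_k=h/K+O(1)$ with $\sum_kd_k=D-2K$. An
\emph{item} is a pair $(b,\delta)$ with $\delta\in T'_b$. Its \emph{options
at $k$} are the points $y\in G_k$ with $|y-x_k(b)|=\delta$ and
$\kappa(x_k(b),y)>0$. There are at most two, and they have the parity of
$x_k(b)+\delta$. We shall assign each item to an index $k$ and choose one of
its options at $k$. For every $k$, each row $b$ will supply exactly $d_k$
items and each point of $G_k$ will be chosen exactly $d_k$ times.

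\smallskip\noindent\emph{Step 1: parity quotas.}
Let $O_b=h/2+O(K)$ be the number of odd elements of $T'_b$. We find integers
$a_k(b)=(1+o(1))h/(2K)$ such that
\begin{equation}\label{eq:quota}
\sum_ka_k(b)=O_b,\qquad
\Delta_k:=\sum_b(-1)^{x_k(b)}a_k(b)=0.
\end{equation}
Begin by dividing each $O_b$ as equally as possible, so that
$a_k(b)=h/(2K)+O(1)$. By \textup{(ii)}, $\Delta_k=O(h^{5/3})$. By
\textup{(i)}, $\sum_k\Delta_k\equiv\sum_bO_b\equiv0\pmod2$.

Moving one unit between $a_k(b)$ and $a_1(b)$, in either direction, changes
$(\Delta_k,\Delta_1)$ by $\pm(1,-1)$ if $x_k(b)-x_1(b)$ is even, and by
$\pm(1,1)$ if it is odd. Use moves of the first kind to make
$\Delta_2,\ldots,\Delta_K$ zero. Then $\Delta_1$ is even, and it can be made
zero by pairs of moves with $k=2$, one of each kind. This takes
$O(Kh^{5/3})$ moves in total. By \textup{(vi)}, the moves of each kind and
each $k$ can be spread evenly over at least $h/5$ rows. Every $a_k(b)$ then
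changes by $O(Kh^{2/3})=o(h/K)$, which proves \eqref{eq:quota}.

The \emph{quota} of $b$ at $k$ is $a_k(b)$ for odd types and $d_k-a_k(b)$
for even types.

\smallskip\noindent\emph{Step 2: assigning the items.}
Fix $b$ and a parity, and let $T$ be the set of elements of $T'_b$ of that
parity. For $\delta\in T$ put
$p_0(\delta,k)=w_k(b,\delta)/\sum_lw_l(b,\delta)$. This matrix has row sums
$1$, and $p_0(\delta,k)=(1+o(1))w_k(b,\delta)$ by \textup{(iv)}. Since
$T'_b$ misses only $O(K)$ types, \textup{(ii)} and Lemma~\ref{lem:kernel}(i)
give
\[
\sum_{\delta\in T}w_k(b,\delta)
=\frac1K\left(\frac h2+O(h^{2/3})\right).
\]
Thus the $k$th column sum of $p_0$ equals its quota plus an error
$\varepsilon_k=o(h/K)$. The quotas sum to $|T|$, so $\sum_k\varepsilon_k=0$.

For $k\ne l$, let $T_{kl}$ be the set of $\delta\in T$ for which
$w_k(b,\delta)$ and $w_l(b,\delta)$ are both positive. By \textup{(v)},
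$|T_{kl}|\ge h/10$. Define
\[
p(\delta,k)=p_0(\delta,k)-
\sum_{\substack{l\ne k\\ \delta\in T_{kl}}}
\frac{\varepsilon_k-\varepsilon_l}{K|T_{kl}|}.
\]
The row sums are unchanged, and the $k$th column sum decreases by
$\varepsilon_k$. Zero entries remain zero, and the others change by
$o(1/K)$. Since every positive weight is at least $1/K$, the matrix $p$ is
nonnegative and $p(\delta,k)=(1+o(1))w_k(b,\delta)$.

By Lemma~\ref{lem:standard}(iii), $p$ is the expectation of a random
zero--one matrix with the same row and column sums. Sample these matrices
independently for all $b$ and both parities. This assigns every item to an
index $k$ at which it has an option, and all quotas are met exactly. The
item $(b,\delta)$ is assigned to $k$ with probability
$(1+o(1))w_k(b,\delta)$, and different rows are assigned independently.

\smallskip\noindent\emph{Step 3: loads and two-option items.}
Fix $k$. Each item $(b,\delta)$ assigned to $k$ divides one unit among its
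options $y$ in proportion to $\kappa(x_k(b),y)$. Every option thus receives
at least $1/3$. Let $L(y)$ be the total received by $y\in G_k$. Row $b$ can
contribute only through the type $|y-x_k(b)|$. Hence \textup{(ii)},
\textup{(iii)} and Lemma~\ref{lem:kernel}(i) give
\[
\E L(y)=\frac{1+o(1)}K
\Bigl(\sum_{x\in G_k}\kappa(x,y)-o(h)\Bigr)=(1+o(1))\frac hK.
\]
Each row contributes at most $1$. By Lemma~\ref{lem:standard}(i), with
probability $1-o(1)$,
\begin{equation}\label{eq:load}
L(y)=d_k+o(h/K)\qquad\text{for all }k\text{ and }y\in G_k.
\end{equation}

Let $\Gamma_k$ be the graph on $G_k$ in which each item assigned to $k$ and
having two options joins those options. The graph is simple, because an edge
determines its midpoint and its type. When \eqref{eq:load} holds, every
degree is at most $3L(y)\le4h/K$.

Call two distinct points $y,y'\in G_k$ \emph{linked} if they have the same
parity and lie in a common window. For a linked pair, consider the integers
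$z\ne y,y'$ supplied by \textup{(vii)}. Let $b,b'$ be the rows with
$x_k(b)=(y+z)/2$ and $x_k(b')=(y'+z)/2$. They are distinct. By
\textup{(iii)}, after discarding $o(h)$ values of $z$, both $(b,|y-z|/2)$
and $(b',|y'-z|/2)$ are items. By Lemma~\ref{lem:kernel}(iii), their options
at $k$ are $\{y,z\}$ and $\{y',z\}$. Each has weight at least $2/K$, so both
are assigned to $k$ with probability at least $1/K^2$.

The expected number of common neighbours of $y,y'$ in $\Gamma_k$ is
therefore at least $h/(50K^2)$. Changing the assignment of one row changes
this number by at most $2$. By Lemma~\ref{lem:standard}(i), we may fix an
assignment such that \eqref{eq:load} holds and, for every $k$, every linked
pair has at least $h/(100K^2)$ common neighbours in $\Gamma_k$.

\smallskip\noindent\emph{Step 4: choosing the options.}
Fix $k$, and let $V$ be one of the two parity classes of $G_k$. By
\textup{(ii)}, $h/3\le|V|\le h$. For $S\subseteq V$, write
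$\mu(S)=\min\{|S|,|V\setminus S|\}$, and let $e(S)$ be the number of edges
of $\Gamma_k$ between $S$ and $V\setminus S$. We claim that
\begin{equation}\label{eq:cut}
e(S)=\Omega(h/K)\,\mu(S).
\end{equation}

Let $\lambda(S)$ count the linked pairs with exactly one point in $S$.
Consider sequences $(y,u,u',y')$ with $y\in S$, $y'\in V\setminus S$ and
$u,u'\in V\cap(A\cup\bar A)$, where $u$ lies in the same half of $[0,2h)$ as
$y$, and $u'$ in the same half as $y'$. By \textup{(ii)}, there are at least
$|S||V\setminus S|(h/20)^2$ such sequences. Consecutive terms share a
window, so in each sequence some two consecutive terms form a pair counted
by $\lambda(S)$. A given pair occurs in this way in at most $6h^2$
sequences. Thus
$\lambda(S)=\Omega(|S||V\setminus S|)=\Omega(h)\mu(S)$.

Each pair counted by $\lambda(S)$ is joined by at least $h/(100K^2)$ paths
of length two in $\Gamma_k$. Each such path contains an edge counted by
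$e(S)$, and an edge lies in at most $8h/K$ paths of length two. Hence
$e(S)\ge\lambda(S)/(800K)$, which proves \eqref{eq:cut}.

Exactly $hd_k=d_k|G_k|$ items are assigned to $k$. By \eqref{eq:quota}, the
number with even options minus the number with odd options is
\[
\sum_b(-1)^{x_k(b)}\bigl(d_k-2a_k(b)\bigr)=d_k\sum_{y\in G_k}(-1)^y.
\]
So exactly $d_k|V|$ of these items have their options in $V$, and
$\sum_{y\in V}(L(y)-d_k)=0$. Applying \eqref{eq:load} to the smaller of $S$
and $V\setminus S$ now gives
$\sum_{y\in S}L(y)=d_k|S|+o(h/K)\mu(S)$.

Every item counted by $e(S)$ gives at least $1/3$ to $S$ but has an option
outside $S$. The number of items with all their options in $S$ is therefore
at most
\[
\sum_{y\in S}L(y)-\frac{e(S)}3
\le d_k|S|+o(h/K)\mu(S)-\Omega(h/K)\mu(S)\le d_k|S|.
\]
By Lemma~\ref{lem:standard}(ii), we can choose the options so that every
point of $V$ is chosen at most $d_k$ times, and hence exactly $d_k$ times.

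For each item $(b,\delta)$ assigned to $k$, draw an arc from $x_k(b)$ to its
chosen option. This gives a directed graph on $G_k$ without repeated arcs,
with all indegrees and outdegrees equal to $d_k$. Apply
Lemma~\ref{lem:loops}(iii) for each $k$, and combine the loops by
\textup{(i)}. Row $b$ receives one pair of every type in $T_b$, and the
length is $\sum_k(2d_k+4)=2D$. Since $\log d_k=(1-o(1))\log h$, the number
of loops obtained is at least
\[
\prod_{k=1}^K(d_k!/e^{d_k})^h=\exp\bigl((1-o(1))h^2\log h\bigr).\qedhere
\]
\end{proof}

\section{The linear model}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:barry}]
By \eqref{eq:upper}, only a construction is needed. First let $n=2h-2$, with
$h$ large, and let $b^*$ be the largest even element of $[0,h)$. For each
$b\in[0,h)$, define a sequence of four bricks and a type $e_b$ as follows.
\[
\begin{array}{l|l|c|l}
\text{index}&\text{bricks}&e_b&\text{unmarked proper partial sums}\\ \hline
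b\text{ odd},\ b\ne1&(b,\,1,\,h\mid2h-b)&h-b&b,\ b+1\\
b\text{ even},\ b\ne b^*&(h+1+b\mid h,\,1,\,h-1-b)&b+1&2h+1+b,\ 2h+2+b\\
b=1&(2,\,h\mid2h-2,\,1)&h-2&2,\ 3h\\
b=b^*,\ h\text{ even}&(1,\,2h-2\mid h,\,2)&h-2&1,\ 3h-1\\
b=b^*,\ h\text{ odd}&(1,\,h-1,\,h\mid h+1)&1&1,\ h
\end{array}
\]
Each sequence has sum $3h+1$ and consists of the bricks $1$, $h$ and the
pair of type $e_b\in[h-2]$. The bar marks the partial sum $h+1+b$, so the
marked sums cover $[h+1,2h]$.

If $h$ is even, the unmarked sums in the first two lines cover $[3,h]$ and
$[2h+1,3h-2]$. If $h$ is odd, they cover $[3,h-1]$ and $[2h+1,3h-1]$. The
rows $1$ and $b^*$ supply the four remaining positions. The proper partial
sums thus cover $[3h]$ exactly once.

Put $T_b=[h-2]\setminus\{e_b\}$, so that $D=h-3$. We check that this family
is $6$-admissible. Fix $y\in[0,h)$. At most two indices satisfy
$|y-b|\in\{0,h-1\}$, and we allow two more for $b=1$ and $b=b^*$. For any
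other index, $|y-b|=e_b$ forces $y=2b-h$ if $b$ is odd, and $y=2b+1$ if $b$
is even. This proves \eqref{eq:blocked}.

For \eqref{eq:even}, we have
\[
\sum_b\sum_{\delta\in T_b}\delta=\frac{h(h-1)(h-2)}2-\sum_be_b.
\]
If $h$ is even, the first term is even and exactly $h-2$ of the $e_b$ are
odd. If $h$ is odd, the first term has the parity of $(h-1)/2$, and exactly
$(h-1)/2+2$ of the $e_b$ are odd. The difference is even in both cases.

Take a loop given by Lemma~\ref{lem:completion}, and insert the bricks of
its row $b$, in order, at the bar of the $b$th sequence. Since
\[
[2h-2]=\{1,h\}\cup\{h\pm\delta:\delta\in[h-2]\},
\]
each sequence becomes a permutation of $[2h-2]$. The partial sums in $[2h]$
are unchanged. The new partial sums are the noninitial terms of the loop
translated by $h+1$, and they cover $[2h+1,2h+2hD]$ exactly once. The old
partial sums in $[2h+1,3h]$ increase by $2hD$. We have obtained a barrycade
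of order $2h-2$ and height $h$, which settles the even case.

To pass from even $n$ to $n+1$, insert the brick $n+1$ immediately after the
first brick of every row. If a row had first brick $a$ and set of proper
partial sums $P$, its new set is $\{a\}\cup(P+n+1)$. The first bricks are
distinct and at most $n$, so the new sets are pairwise disjoint. The height
is still $n/2+1=\lfloor(n+1)/2\rfloor+1$.
\end{proof}

To illustrate the insertion, take $h=4$. The permutation
$0\mapsto2$, $1\mapsto0$, $2\mapsto3$, $3\mapsto1$ supplies the one missing
pair in each row and produces
\[
(5,6,2,4,1,3),\quad(2,4,3,5,6,1),\quad(1,6,5,3,4,2),\quad(3,1,4,2,6,5).
\]
Their proper partial sums partition $[20]$.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $h=\lfloor n/2\rfloor+1$. In the construction above, row $b$ is
identified by its partial sum $h+1+b$, so different loops give different
barrycades. The passage from $n$ to $n+1$ is also injective.
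Lemma~\ref{lem:completion} therefore gives
$\log N(n)\ge(1-o(1))h^2\log h$, which is the stated lower bound. The upper
bound follows from $N(n)\le(n!)^h$.
\end{proof}

\section{The cyclic model}\label{sec:cyclic}

\begin{proof}[Proof of Theorem~\ref{thm:corral}]
It suffices to find a loop of length $2h-1$ at $[0,h)$ in which every row is
a permutation of the bricks $1,\ldots,2h-1$. Indeed, its noninitial terms
form the interval $[h,2h^2)$, a complete residue system modulo $h(2h-1)$.
Giving row $b$ the shift $b$ then yields a corral of order $2h-1$.

Suppose first that $h\not\equiv3\pmod4$. The family $T_b=[h-1]$ is
$1$-admissible, since $h^2(h-1)/2$ is even. Concatenate a loop given by
Lemma~\ref{lem:completion} with the loop of length one in which every row is
the single brick $h$.

Now let $h\equiv3\pmod4$. We correct the parity with a loop of length five.
Its first three rows are
\[
\begin{array}{l|l|c}
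\text{terms}&\text{bricks}&\text{types}\\ \hline
0,\ h+2,\ 2h,\ 3h,\ 3h+2,\ 5h&h+2,\ h-2,\ h,\ 2,\ 2h-2&2,\ h-2\\
1,\ h+1,\ 2h+2,\ 4h+1,\ 4h+2,\ 5h+1&h,\ h+1,\ 2h-1,\ 1,\ h-1&1,\ h-1\\
2,\ h,\ 2h+1,\ 3h+1,\ 4h,\ 5h+2&h-2,\ h+1,\ h,\ h-1,\ h+2&1,\ 2
\end{array}
\]
Their noninitial terms cover $\{0,1,2\}+\{h,\ldots,5h\}$ exactly once. Split
$[3,h)$ into intervals of four integers. In each interval, let $b\mapsto b'$
exchange the first element with the second and the third with the fourth.
Let $b\mapsto b''$ exchange the first with the third and the second with the
fourth. For $b\ge3$, take row $b$ to be
\[
b,\quad h+b',\quad2h+b,\quad3h+b'',\quad4h+b,\quad5h+b.
\]
This completes a loop. Every row has the brick $h$ and two pairs of distinct
types; for $b\ge3$ these types are $1$ and $2$.

Let $T_b$ consist of the $h-3$ types in $[h-1]$ not used by row $b$. If
$|y-b|\notin T_b$, then $b\le2$ or $|y-b|\le2$, so \eqref{eq:blocked} holds
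with $c=8$. The types already used have total $2h+3+3(h-3)=5h-6$, which is
odd. Since $h^2(h-1)/2$ is also odd, \eqref{eq:even} holds. Concatenating
with a loop given by Lemma~\ref{lem:completion} produces the required loop,
of length $5+2(h-3)=2h-1$.

This proves the assertion for all large odd orders. For even orders, a
corral of height $h$ and order $2h$ exists for every $h\ge1$
by~\cite{BDGM}. The upper bound is \eqref{eq:upper}.
\end{proof}

Conjectures~\ref{conj:barry} and~\ref{conj:corral} remain open for finitely
many orders, namely those between the computations of~\cite{BDGM} and our
thresholds. Fink and Nakamigawa proposed stronger, balanced versions of the
two problems, in which successive blocks of $h$ positions each contain one
joint from every row; see~\cite{BDGM}. Our construction does not give this
property.

\end{document}
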